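\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oX}{\overline{X}}
\newcommand{\Omin}{\overline{O}_{\min}}
\newcommand{\git}{/\kern-0.2em/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}
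\DeclareMathOperator{\tr}{tr}

\title[A common quotient of $OG10$ and $K3^{[5]}$]
{Symplectic reflections of manifolds of $OG10$ type and a common quotient with $K3^{[5]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nontrivial symplectic birational transformation of finite order of a projective manifold of $OG10$ type fixes a subvariety of codimension two if and only if it is an involution with coinvariant lattice $E_6(-2)$. Up to deformation and birational equivalence, the quotient by this involution is also the quotient of a manifold of $K3^{[5]}$ type by an involution. Its terminalisation has only isolated singularities, which we determine. The fixed locus consists of a singular eightfold and finitely many points.
\end{abstract}
\maketitle

\section{Introduction}

Fixed loci and quotients of finite symplectic group actions are among the few sources of irreducible symplectic varieties. They also relate the known smooth examples to each other. In dimension six, Mongardi, Rapagnetta and Sacc\`a \cite{MRS} obtained O'Grady's sixfold as a birational quotient of a manifold of $K3^{[3]}$ type, and Floccari \cite{Flo} obtained manifolds of $K3^{[3]}$ type from quotients of generalised Kummer sixfolds. To our knowledge, no relation of this kind was known for O'Grady's tenfold.

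A manifold of $OG10$ type has no nontrivial symplectic automorphism of finite order \cite{GGOV}, so birational transformations must be allowed. With the fixed loci in view, Marquand and Muller showed that there are six classes of symplectic birational involutions \cite{MM}, and then classified the finite groups \cite{MM2}. Marquand \cite{Mar} recently described the fixed locus and the quotient for the class with coinvariant lattice $E_8(-2)$. Her argument uses an involution of O'Grady's singular moduli space, which is not available when the action on the discriminant group is nontrivial.

In this paper we find all the finite groups whose quotient has a nontrivial terminalisation, and we identify the variety which appears in the basic case. Let $X$ be a projective irreducible holomorphic symplectic manifold, and let $G$ be a finite group of symplectic birational transformations. Then $G$ acts regularly on a small contraction $\oX$ of a birational model of $X$, which we call a \textbf{regular model} (Section \ref{sec:models}). We write $Y(X,G)$ for a projective $\bQ$-factorial terminalisation of $\oX/G$. If $X$ is of $OG10$ type, we call a symplectic birational involution with coinvariant lattice $E_6(-2)$ an \textbf{Eckardt involution}, since examples come from cubic fourfolds with an Eckardt point \cite{LPZ,MM}.

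\begin{theorem}\label{main}
Let $X$ be a projective manifold of $OG10$ type, let $g\neq \mathrm{id}$ be a symplectic birational transformation of finite order, and let $\oX$ be a regular model. The fixed locus of $g$ in $\oX$ has a component of codimension two if and only if $g$ is an Eckardt involution. In that case the following hold.
\begin{enumerate}
\item The variety $Y(X,g)$ is a locally trivial deformation of $Y(X',g')$, where $X'$ is of $K3^{[5]}$ type and $g'$ is a symplectic birational involution. For suitable pairs, $X/g$ and $X'/g'$ are birational.
\item The variety $Y(X,g)$ has exactly $2056$ singular points. Of these, $2016$ are analytically isomorphic to $\bC^{10}/\pm1$, and $40$ to the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$.
\item The fixed locus is the disjoint union of an irreducible eightfold $P\supset\Sing\oX$ and at most $2016$ points. The eightfold is not birational to an irreducible holomorphic symplectic manifold.
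\end{enumerate}
\end{theorem}

The deformation class in (1) is that of the tenfold with $b_2=19$ constructed by Carini \cite{Car} from a del Pezzo surface of degree four. Thus one member of this class is, birationally, doubly covered both by a manifold of $K3^{[5]}$ type and by a manifold of $OG10$ type. For arbitrary groups we obtain the following, without using the list in \cite{MM2}.

\begin{corollary}\label{cor}
Let $G\neq1$ be a finite group of symplectic birational transformations of a projective manifold $X$ of $OG10$ type, and let $e(G)$ be the number of its conjugacy classes of Eckardt involutions. Then $\oX/G$ is terminal if and only if $e(G)=0$, and
\[b_2(Y(X,G))=\rank H^2(X,\bZ)^G+e(G).\]
Every component of the fixed locus of $G$ of dimension greater than four is singular.
\end{corollary}

The proof of Theorem \ref{main} has three steps. In Theorem \ref{thm:refl} we show that a fixed component of codimension two forces the classes of certain flopping curves to form a weighted spherical design. The linear programming method of Delsarte, Goethals and Seidel \cite{DGS} then bounds the rank of the coinvariant lattice by six.

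In Theorem \ref{thm:common} we construct the common quotient. We use the Jacobians of degrees zero and one of the curves lying over conics in a double plane, the two fibrations compared by de Cataldo, Rapagnetta and Sacc\`a \cite{dCRS}. When the branch sextic contains a line, they become isomorphic after dividing by a section of order two.

In Theorem \ref{thm:sing} we compute the singularities on the $K3^{[5]}$ side, where the involution deforms to the Prym involution of Markushevich and Tikhomirov \cite{MT} and can be studied with sheaves. The local charts that we use were suggested by the Coulomb branches of star-shaped quivers \cite{BFN}, but we verify them directly. The description of the fixed locus is then read off from the quotient.

We do not determine the exact number of isolated points in Theorem \ref{main}(3), nor the lower dimensional fixed loci of the remaining four classes of involutions.

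\subsection*{Outline}
Section \ref{sec:prelim} contains background and the construction of regular models. The three steps above occupy Sections \ref{sec:refl}, \ref{sec:common} and \ref{sec:sing}. In Section \ref{sec:fixed} we deduce Theorem \ref{main} and Corollary \ref{cor}.

\subsection*{Notations}
We work over $\bC$. The Beauville--Bogomolov--Fujiki form is written $q$ or $(\ ,\ )$, and we use it to identify $H_2(X,\bZ)$ with the dual lattice of $H^2(X,\bZ)$. For a group $G$ acting on a lattice $L$, the invariant and coinvariant lattices are $L^G$ and $L_G$. The discriminant group is $A_L=L^*/L$. We write $g$ in place of $\langle g\rangle$ for a cyclic group. The closure of the minimal nilpotent orbit of a simple Lie algebra $\mathfrak g$ is $\Omin(\mathfrak g)$.

\section{Preliminaries}\label{sec:prelim}

We recall the facts we need on manifolds of $OG10$ type in Section \ref{sec:og}. Regular models and their deformations are treated in Sections \ref{sec:models} and \ref{sec:def}, and Carini's tenfold in Section \ref{sec:carini}.

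\subsection{Manifolds of \texorpdfstring{$OG10$}{OG10} type}\label{sec:og}
For $X$ of $OG10$ type we have
\[H^2(X,\bZ)\cong\Lambda:=U^3\oplus E_8(-1)^2\oplus A_2(-1),\qquad \int_X\omega^{10}=945\,q(\omega)^5.\]
The group $A_\Lambda$ has order three, and $q\equiv-2/3 \pmod{2\bZ}$ on $\Lambda^*\setminus\Lambda$. By \cite{dCRS}, $H^4(X,\bQ)=\Sym^2H^2(X,\bQ)$. Hence $c_2(X)$ is a multiple of the class $\mathfrak q$ dual to $q$. Comparing $\int\mathfrak q\,\omega^8=3360\,q(\omega)^4$ with $\int c_2\,\omega^8=5040\,q(\omega)^4$, see \cite{BS}, gives
\begin{equation}\label{c2}
c_2(X)=\tfrac32\,\mathfrak q .
\end{equation}
For both $OG10$ type and $K3^{[5]}$ type, $\Bir(X)$ acts faithfully on $H^2(X,\bZ)$, and the monodromy group is $O^+(H^2(X,\bZ))$; see \cite{Mark,MW,Ono}.

\begin{theorem}[{\cite[Theorem 1.1]{MM}}]\label{thm:MM}
The symplectic birational involutions of manifolds of $OG10$ type form six conjugacy classes in $O(\Lambda)$. Their coinvariant lattices have ranks $6,8,10,12,12,16$, and the one of rank $6$ is $E_6(-2)$.
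\end{theorem}

\begin{lemma}\label{lem:hermite}
Let $g\neq\mathrm{id}$ be an isometry of finite order of an even lattice $L$, acting trivially on $A_L$. If $L_g$ is negative definite of rank at most $7$, then it contains a vector of square $-2$.
\end{lemma}
\begin{proof}
We may assume that $g$ has prime order $p$. Put $r=\rank L_g$. The lattice $L_g^*$ is the orthogonal projection of $L^*$, so $(1-g)L_g^*\subset L_g$. Hence $|\det L_g|\leq p^{r/(p-1)}\leq2^r$. The Hermite constant in dimension $r\leq7$ is less than $2$, so $L_g$ has a nonzero vector of square greater than $-4$.
\end{proof}

\subsection{Regular models}\label{sec:models}
The following construction is a variant of \cite[Theorem 1.3]{Mar}. Let $X$ be projective of $OG10$ or $K3^{[5]}$ type, put $L=H^2(X,\bZ)$, and let $G\subset\Bir(X)$ be finite and symplectic. Then $L_G\subset \NS(X)$ is negative definite. Averaging an ample class gives an invariant class in the interior of the movable cone. Since walls are locally finite there, we can choose such an integral class $h$ which lies only on those walls that contain $\NS(X)^G$. Replace $X$ by a birational model on which $h$ is nef, and let
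\[\pi\colon X\longrightarrow\oX:=\operatorname{Proj}\bigoplus_{m\geq0}H^0(X,mh).\]
This is a small contraction, and $G$ acts regularly on $\oX$. We call $\oX$ a regular model.

By the choice of $h$, the contracted curves have classes in $L_G\otimes\bQ$. Therefore $\oX/G$ is a $\bQ$-factorial primitive symplectic variety with $b_2=\rank L^G$. A symplectic variety is terminal if and only if its singular locus has codimension at least four \cite{Nam}. Thus $\oX/G$ is terminal if and only if no nontrivial element of $G$ fixes a subvariety of codimension two pointwise.

In the $OG10$ case, the description of the movable cone in \cite{MO} shows that
\begin{equation}\label{noroots}
\text{$\Lambda_G$ has no vector of square $-2$, and none of square $-6$ lying in $3\Lambda^*$.}
\end{equation}

We will use the following lemma twice to linearise a group action.

\begin{lemma}\label{lem:linear}
Let $(R,\mathfrak m)$ be a complete noetherian local $\bC$-algebra which is isomorphic to the completion of $\operatorname{gr}_{\mathfrak m}R$. If a reductive group acts on $R$, algebraically on each $R/\mathfrak m^n$, then there is an equivariant such isomorphism.
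\end{lemma}
\begin{proof}
The Euler derivation preserves $\mathfrak m$ and is the identity on $\mathfrak m/\mathfrak m^2$. Its average over the group has the same properties. This invariant derivation acts by $n$ on $\mathfrak m^n/\mathfrak m^{n+1}$, so its eigenspaces give an equivariant multiplicative splitting of the $\mathfrak m$-adic filtration.
\end{proof}

\subsection{Deformations}\label{sec:def}
Birational projective $\bQ$-factorial terminal primitive symplectic varieties are locally trivial deformations of each other \cite[Theorem 6.16]{BL22}. So the deformation class of $Y(X,G)$ depends only on the birational class of $X/G$.

\begin{proposition}\label{prop:def}
Let $X_1,X_2$ be projective, both of $OG10$ type or both of $K3^{[5]}$ type. Let $g_i\in\Bir(X_i)$ be symplectic involutions whose actions on $H^2$ are conjugate by an isometry. Then $Y(X_1,g_1)$ and $Y(X_2,g_2)$ are locally trivial deformations of each other.
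\end{proposition}
\begin{proof}
The monodromy group is $O^+(L)$, and $O(L)=O^+(L)\times\{\pm1\}$. We can therefore choose markings in one component of the marked moduli space which carry $g_1$ and $g_2$ to the same $g\in O(L)$. Let $\Omega$ be the period domain of $L^g$, and let $\Omega'\subset\Omega$ be the set of periods orthogonal to some positive vector of $L^g$.

Each $p\in\Omega'$ determines a projective pair $(X,g)$ up to birational equivalence. Indeed, $L_g$ contains no stably prime exceptional class, so $g$ preserves an exceptional chamber, and the Torelli theorem applies \cite{Mark}. The group generated by the exceptional reflections acts simply transitively on these chambers. Two invariant chambers thus differ by an element commuting with $g$, and give the same pair.

The deformation class of $Y(X,g)$ is locally constant on $\Omega'$. To see this, recall that the universal locally trivial deformation of $\oX$ satisfies local Torelli, and is resolved simultaneously by a deformation of $X$ \cite{BL21}. The involution acts fibrewise over its fixed locus in the base, which is a neighbourhood of $p$ in $\Omega$. The quotient family is locally trivial, because local lifts of vector fields from the base can be averaged. By \cite[\S5]{BL22} it has a locally trivial simultaneous $\bQ$-factorial terminalisation. The fibres over $\Omega'$ are K\"ahler and Moishezon with rational singularities, hence projective.

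Finally, $\Omega'$ is connected. For a positive $h\in L^g\otimes\bQ$, let $\Omega_h$ be the component of $\Omega\cap h^\perp$ on which the period plane together with $h$ is positively oriented. These sets cover $\Omega'$. Moreover $\Omega_h$ meets $\Omega_{h'}$ whenever $(h,h')>0$ and $h,h'$ span a plane of signature $(1,1)$. This is an open condition, and each positive real $h$ satisfies it for some $h'$. Since the positive real vectors form a connected set, the claim follows.
\end{proof}

\subsection{Carini's tenfold}\label{sec:carini}
Let $T\subset\bP^4$ be a del Pezzo surface of degree four, and let $f\colon S\to T$ be the double cover branched along a smooth curve in $|-2K_T|$. We take the pair to be very general, so that $\NS(S)=f^*\Pic(T)$ has rank six. Let $j$ be the covering involution, $\Gamma\subset S$ its fixed curve, and $H=-f^*K_T\sim\Gamma$.

Let $M$ be the moduli space of $H$-semistable sheaves with Mukai vector $(0,H,-4)$. It is fibred over $|H|\cong\bP^5$, and is birational to a moduli space $M'$ of $K3^{[5]}$ type for a generic polarisation. The Prym involution
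\[\tau(F)=\mathcal{E}xt^1(j^*F,\cO_S(-H))\]
is a regular symplectic involution of $M$.

\begin{theorem}[{\cite{Car}}]\label{thm:carini}
The quotient $M/\tau$ has a unique $\bQ$-factorial terminalisation $Y$. It is an irreducible symplectic variety of dimension ten with $b_2(Y)=19$.
\end{theorem}

\section{Fixed loci of codimension two}\label{sec:refl}

In this section $X$ is projective of $OG10$ type, and $\pi\colon X\to\oX$ is a regular model for a finite symplectic group $G$. We prove the following.

\begin{theorem}\label{thm:refl}
Suppose that $G=\langle g\rangle\neq1$ fixes pointwise an eightfold $P\subset\oX$. Then $g$ is an Eckardt involution.
\end{theorem}

In Section \ref{sec:singlocus} we describe $\pi$ over the general points of $\Sing\oX$. In Section \ref{sec:design} we compute an intersection number on $P$ in two ways, and in Section \ref{sec:LP} we deduce a bound for the rank of $\Lambda_g$.

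\subsection{The singular locus}\label{sec:singlocus}
We use the theorem of Li and Li \cite{LL}: an isolated algebraic symplectic singularity of dimension $2c\geq4$ which has a projective symplectic resolution is analytically isomorphic to $\Omin(\mathfrak{sl}_{c+1})$. The resolution is then $T^*\bP^c$.

\begin{lemma}\label{lem:sing}
Every irreducible component of $\Sing\oX$ has dimension $0$ or $4$. At a general point of a component of dimension $4$, the variety $\oX$ is formally isomorphic to $\bC^4\times\Omin(\mathfrak{sl}_4)$. The fibre of $\pi$ there is $\bP^3$, and the class $\beta$ of a line in it satisfies $q(\beta)=-8/3$.
\end{lemma}
\begin{proof}
A component $Z$ has codimension $2c\geq4$, and at its general point $\oX$ is formally the product of $Z$ and an isolated symplectic singularity \cite{Kal}. Cut $\oX$ by $\dim Z$ general hyperplanes. Near its points on $Z$ the section is transversal to a symplectic leaf. It is therefore symplectic there, and formally isomorphic to the second factor. Its preimage in $X$ is a projective crepant resolution. By \cite{LL} the fibre is $\bP^c$, and $T_X|_{\bP^c}$ is an iterated extension of $T_{\bP^c}$, $\Omega_{\bP^c}$ and a trivial bundle.

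Let $\lambda$ be the hyperplane class of $\bP^c$ and $\beta\in\Lambda^*$ the class of a line. Then $c_2(X)|_{\bP^c}=-(c+1)\lambda^2$ and $\mathfrak q|_{\bP^c}=q(\beta)\lambda^2$. By \eqref{c2},
\[q(\beta)=-\tfrac23(c+1).\]
If $c=2$, then $q(\beta)=-2$, so $\beta$ lies in $\Lambda$ and hence in $\Lambda_G$. This contradicts \eqref{noroots}. If $c=4$, then $q(\beta)=-10/3$, which is not a value of $q$ on $\Lambda^*$. Thus $c=3$ or $c=5$.
\end{proof}

\subsection{A spherical design}\label{sec:design}

\begin{lemma}\label{lem:design}
In the situation of Theorem \ref{thm:refl}, $\Sing\oX$ has a component of dimension $4$. There are classes $\beta_i\in\Lambda^*\cap(\Lambda_g\otimes\bQ)$ with $q(\beta_i)=-8/3$, and real numbers $a_i\geq0$, such that
\begin{equation}\label{design}
\sum_i a_i(\beta_i,x)^4=q(x)^2\qquad\text{for all }x\in\Lambda_g.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $h$ is the pullback of a very ample class. Let $\widetilde P\subset X$ be the strict transform of $P$, and let $R$ be the normalisation of its intersection with four general members of $|h|$. By Lemma \ref{lem:sing}, the four hyperplanes meet $\Sing\oX$ in a finite set, over which lie disjoint fibres $\Pi_i\cong\bP^3$. Let $\beta_i$ be the class of a line in $\Pi_i$, and let $R_i\subset R$ be the preimage of $\Pi_i$.

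Regard $x\in\Lambda_g$ as a line bundle. The sum of its $G$-translates is trivial, and $g$ is the identity on $P\setminus\Sing\oX$. So $x$ is torsion on $R\setminus\bigcup R_i$. It follows that $x|_R\sim_\bQ\sum_i D_i(x)$, where $D_i(x)$ is a $\bQ$-Cartier divisor supported on $R_i$. On $R_i$ this divisor is numerically the pullback of $(\beta_i,x)\,\cO_{\Pi_i}(1)$. By the negativity lemma,
\[D_i(x)=-(\beta_i,x)D_i\]
for an effective, possibly zero, divisor $D_i$ independent of $x$. Since $-D_i$ is nef on $R_i$, we have $D_i^4\leq0$. Since $h$ is trivial on $R_i$, we obtain
\begin{equation}\label{first}
\int_{\widetilde P}h^{8-k}x^k=0\quad(k=1,2,3),\qquad
\int_{\widetilde P}h^4x^4=\sum_iD_i^4\,(\beta_i,x)^4 .
\end{equation}

On the other hand $[\widetilde P]\in\Sym^2H^2(X,\bQ)$. Differentiating the Fujiki relation twice gives $\int_{\widetilde P}\omega^8=q(\omega)^3Q(\omega)$ for a quadratic form $Q$. Rescale $h$ by a positive real number so that $q(h)=1$, and put $c=\int_{\widetilde P}h^8>0$. Then
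\[\int_{\widetilde P}(th+x)^8=(t^2+q(x))^3\,Q(th+x).\]
By \eqref{first} the coefficients of $t^7$ and $t^6$ vanish, so $Q(th+x)=c\,(t^2-3q(x))$. The coefficient of $t^4$ now gives
\[70\int_{\widetilde P}h^4x^4=-6c\,q(x)^2 .\]
Comparison with \eqref{first} proves \eqref{design}. As $\Lambda_g\neq0$, the sum is not empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm:refl}}\label{sec:LP}

\begin{proof}[Proof of Theorem \ref{thm:refl}]
Put $r=\rank\Lambda_g\leq21$, and suppose that $r>6$. Let $\langle\ ,\ \rangle$ be the positive definite form $-(\ ,\ )$ on $\Lambda_g\otimes\mathbb R$.

Changing signs, we may assume that all $\beta_i$ have the same image in $A_\Lambda$. If $\beta_i\neq\beta_k$, then $\beta_i-\beta_k$ is a nonzero vector of $\Lambda_g$ of norm at most $32/3$. By \eqref{noroots} its norm is $4$, $6$, $8$ or $10$. In the last case $3(\beta_i+\beta_k)\in\Lambda_g\cap3\Lambda^*$ has norm $6$, which \eqref{noroots} also excludes. Hence the unit vectors $u_i=\beta_i/|\beta_i|$ have inner products in $\{1,\frac14,-\frac18,-\frac12\}$. These are the roots of
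\[(t-1)(4t-1)(8t+1)(2t+1)=64t^4-40t^3-30t^2+5t+1 .\]

Rescale the weights so that $\sum a_i=1$, and put $m_n=\sum_{i,k}a_ia_k\langle u_i,u_k\rangle^n$. Then
\begin{equation}\label{LP}
64m_4-30m_2+1=40m_3-5m_1 .
\end{equation}
Applying the Laplacian once and twice to \eqref{design}, we find
\[\sum a_i\langle u_i,x\rangle^4=\frac{3|x|^4}{r(r+2)},\qquad
\sum a_i\langle u_i,x\rangle^2=\frac{|x|^2}{r}.\]
The left side of \eqref{LP} is therefore
\[\frac{192}{r(r+2)}-\frac{30}{r}+1=\frac{(r-6)(r-22)}{r(r+2)}<0 .\]
The Gegenbauer polynomials $t$ and $t^3-\frac{3}{r+2}t$ are positive semidefinite kernels on the sphere \cite{DGS}. Thus $m_1\geq0$ and $m_3\geq\frac3{r+2}m_1$, and the right side of \eqref{LP} is at least $(\frac{120}{r+2}-5)m_1\geq0$. This is a contradiction, so $r\leq6$.

The isometry $g^2$ acts trivially on $A_\Lambda$. By Lemma \ref{lem:hermite} and \eqref{noroots} it is the identity. By Theorem \ref{thm:MM}, $g$ is an Eckardt involution.
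\end{proof}

\section{The common quotient}\label{sec:common}

We now relate the Eckardt involution to the pair $(M',\tau)$ of Section \ref{sec:carini}.

\begin{theorem}\label{thm:common}
There are projective manifolds $X_0$ of $OG10$ type and $X_1$ of $K3^{[5]}$ type, with symplectic birational involutions $\iota_0$ and $\iota_1$, such that:
\begin{enumerate}
\item $X_0/\iota_0$ and $X_1/\iota_1$ are birational;
\item $\iota_0$ is an Eckardt involution;
\item the actions of $\iota_1$ on $H^2(X_1,\bZ)$ and of $\tau$ on $H^2(M',\bZ)$ are conjugate.
\end{enumerate}
\end{theorem}

Both involutions will be recognised from the rank of their coinvariant lattices. Section \ref{sec:K35} provides the counterpart of Theorem \ref{thm:MM} needed for this, and the construction is in Section \ref{sec:construction}.

\subsection{Involutions of \texorpdfstring{$K3^{[5]}$}{K3[5]} type of small rank}\label{sec:K35}

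\begin{lemma}\label{lem:K35}
Let $g$ be a symplectic birational involution of a smooth projective ten-dimensional moduli space of stable sheaves on a $K3$ surface. If its coinvariant lattice has rank at most $5$, then its action on $H^2$ is unique up to conjugacy.
\end{lemma}
\begin{proof}
Write $H^2=v^\perp$ in the Mukai lattice $\widetilde\Lambda$, with $v$ primitive and $v^2=8$. The only isometries of the discriminant form are $\pm1$, so $g$ extends to $\widetilde\Lambda$ with $g(v)=\pm v$. The lattice $N=\widetilde\Lambda_g$ is $2$-elementary and algebraic, and is orthogonal to a class in the interior of the movable cone. By the description of this cone in \cite[Theorem 12.3]{BM},
\begin{equation}\label{walls}
\begin{gathered}
\text{no $u\in N$ satisfies $u^2=-2$ and $(u,v)=0$,}\\
\text{and none satisfies $u^2=0$ and $(u,v)\in\{1,2\}$.}
\end{gathered}
\end{equation}
Lemma \ref{lem:hermite} now excludes $g(v)=v$. Hence $v\in N$, and $N$ is hyperbolic of rank $\rho\leq6$, with $A_N\cong(\bZ/2)^a$ and $a\leq\rho$.

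Choose a $K3$ surface $S'$ with $\NS(S')=N$. By \eqref{walls} we may take $v$ to be ample, and then $v$ embeds $S'$ in $\bP^5$ by \cite{SD}. By \cite{Nik83}, $S'$ has an involution $j'$ with invariant lattice $N$, which fixes a smooth curve $\Gamma'$ of genus $(22-\rho-a)/2\geq5$. Since $j'$ acts linearly on $\bP^5$, this curve lies in a hyperplane, so $v\cdot\Gamma'\leq8$. The Hodge index theorem gives
\[64\geq(v\cdot\Gamma')^2\geq 8\,\Gamma'^2\geq64 .\]
Thus $[\Gamma']=v$ and $\rho=a=6$. Being ample, $\Gamma'$ is the whole fixed locus, and $T'=S'/j'$ is a del Pezzo surface of degree four. Comparing discriminants gives $(N,v)\cong(\Pic(T')(2),-K_{T'})$. The primitive embedding of $N$ in $\widetilde\Lambda$ is unique \cite[Theorem 1.14.4]{Nik79}, and it determines $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:common}}\label{sec:construction}

\begin{proof}[Proof of Theorem \ref{thm:common}]
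Let $Q\subset\bP^2$ be a quintic and $\ell$ a line, the pair being very general. Let $S_0$ be the minimal resolution of the double plane branched along $Q+\ell$, and let $H_0$ be the pullback of a line. These $K3$ surfaces have $14$ moduli, so the transcendental lattice of $S_0$ has rank at least $16$. The smooth members of $|2H_0|\cong\bP^5$ are hyperelliptic curves of genus five lying over conics. Let $J^d$ be their relative Picard variety of degree $d$.

For a generic polarisation, $J^0$ is a dense open subset of the moduli space with Mukai vector $2(0,H_0,-2)$. This space has a resolution $X_0$ of $OG10$ type \cite{PR}. Similarly, $J^1$ is dense and open in the moduli space $X_1$ with primitive Mukai vector $(0,2H_0,-3)$, which is of $K3^{[5]}$ type.

A general conic meets $\ell$ in two points. Let $w_1,w_2$ be the Weierstrass points above them. Since $2w_1\sim2w_2$, the line bundle
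\[s=\cO(w_1-w_2)\]
has order two and does not depend on the numbering. Tensoring by $s$ defines birational involutions $\iota_0$ of $X_0$ and $\iota_1$ of $X_1$. The rule
\[\{L,\ L\otimes s\}\longmapsto\{L(w_1),\ L(w_2)\}\]
is also independent of the numbering. It gives a birational map $J^0/\iota_0\dashrightarrow J^1/\iota_1$, which proves (1).

The symplectic form pairs the invariant vector fields on a smooth fibre with the tangent space of the base. A translation acts trivially on both, so $\iota_0$ and $\iota_1$ are symplectic. Each therefore fixes the transcendental lattice. It also fixes the isotropic class of the fibration, and an algebraic class of positive square. So both invariant lattices have rank at least $18$, and the coinvariant lattices have ranks at most $6$ and $5$ respectively. Theorem \ref{thm:MM} gives (2). The same count applies to $\tau$ on $M'$, and Lemma \ref{lem:K35} gives (3).
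\end{proof}

\section{Singularities of the quotient}\label{sec:sing}

We return to the notation of Section \ref{sec:carini}. Carini \cite{Car} found $2^{10}$ isolated singular points of $Y$. We determine the whole singular locus.

\begin{theorem}\label{thm:sing}
The singular locus of $Y$ consists of $2016$ points of type $\bC^{10}/\pm1$ and $40$ points of type $\Omin(\mathfrak{so}_8)$.
\end{theorem}

We describe the curves in $|H|$ in Section \ref{sec:curves}, and the fixed stable sheaves in Section \ref{sec:stable}. In Sections \ref{sec:semistable} and \ref{sec:local} we find the local model of $M/\tau$ at a strictly semistable sheaf, and construct its terminalisation.

\subsection{The support curves}\label{sec:curves}

\begin{lemma}\label{lem:curves}
Every $C\in|H|$ is reduced. If $C$ is reducible, then $C=f^*E$ for a hyperplane section $E$ of $T$, and the components of $C$ are the preimages of those of $E$. Every connected proper subcurve $E'\subset E$ has arithmetic genus zero and satisfies $E'\cdot(E-E')=2$. Exactly $40$ hyperplane sections have four components.
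\end{lemma}
\begin{proof}
A proper subdivisor of $C$ has class $f^*D$ with $-K_T\cdot D<4$. Hence
\[H^0(S,f^*D)=H^0(T,D)\oplus H^0(T,D+K_T)=H^0(T,D),\]
and the subdivisor is pulled back from $T$. Hyperplane sections of the smooth complete intersection $T$ are reduced. This proves the first two claims. Next, $h^1(\cO_{E'})=h^0(K_T+E')=0$, and adjunction gives $E'\cdot(E-E')=2$.

A section with four components is thus a quadrilateral of lines, and conversely every quadrilateral lies in a hyperplane. Among the $16$ lines of $T$ there are $80$ disjoint pairs, and each pair is met by exactly two lines. So there are $40$ quadrilaterals.
\end{proof}

\subsection{Stable sheaves}\label{sec:stable}
Fix a $j$-linearisation of $\cO_S(-H)$. For a pure one-dimensional sheaf $F$, a morphism $\phi\colon F\to\tau F$ is the same as a pairing
\[F\otimes^{\mathbf L}j^*F\longrightarrow\cO_S(-H)[1].\]
The source is $j$-linearised by exchanging the factors. We say that $\phi$ has \textbf{sign} $\epsilon=\pm1$ if $j$ multiplies the pairing by $\epsilon$. If $F$ is stable and $F\cong\tau F$, then $\phi$ is unique up to a scalar, so $F$ has a well-defined sign. Changing the linearisation reverses all signs.

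An isomorphism $\phi$ which has a sign defines a graded anti-involution $a^\dagger=\phi^{-1}\tau(a)\phi$ of $\Ext^*(F,F)$. It preserves the trace $\Ext^2(F,F)\to H^2(\cO_S)$, because $j^*$ and the shift each change its sign. The induced action on first order deformations is $\theta(a)=-a^\dagger$, and it preserves the symplectic form $\tr(a\circ b)$.

\begin{lemma}\label{lem:trace}
For one of the two linearisations the following holds. If $F\cong\tau F$ is stable of sign $\epsilon$, and $c_1(F)\cdot H=2d$, then the trace of $\theta$ on $\Ext^1(F,F)$ is $2\epsilon d-2$.
\end{lemma}
\begin{proof}
The isomorphism $\phi$ identifies $R\mathcal Hom(F,F)$ with $F\otimes^{\mathbf L}j^*F(H)[-1]$. Up to a universal sign, $\dagger$ becomes $\epsilon$ times the exchange of factors. On $\Gamma$, the difference of the two eigenspaces of this exchange is the Adams operation $\psi^2$ applied to the class of $F|_\Gamma$. It has rank zero and degree $2c_1(F)\cdot\Gamma=4d$. By the holomorphic Lefschetz formula the supertrace of $\dagger$ is $\pm2\epsilon d$, with a universal sign. We choose the linearisation so that it is $2\epsilon d$. As $\dagger$ is the identity on $\Ext^0$ and $\Ext^2$, this supertrace equals $2+\tr\theta$.
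\end{proof}

We use this linearisation from now on. For a stable point of $M$ we have $d=4$, so the trace is $6$ or $-10$. Thus the fixed locus is smooth of codimension two at the stable sheaves of sign $+1$, and those of sign $-1$ are isolated fixed points.

\begin{lemma}\label{lem:2016}
There are exactly $2016$ stable fixed points of sign $-1$ in $M$.
\end{lemma}
\begin{proof}
The support of a fixed sheaf $F$ is $j$-invariant, so it is either $\Gamma$ or a curve $C=f^*E$. On $\Pic^0(\Gamma)$ the involution is $L\mapsto L^{-1}$. Since $[\Gamma]$ is an isolated fixed point of $|H|$, this gives $2^{10}$ isolated fixed points.

Suppose that the support is $C=f^*E$, and let $p\in C\cap\Gamma$. Lift $\phi$ to a minimal free resolution of $F_p$ and average. This gives a square presentation matrix $A$ with $j^*A^t=\pm\epsilon A$, where the sign $\pm$ is independent of $F$ and $p$. For $F=\cO_C$ with $C$ smooth, $A$ is an invariant equation of $C$. This sheaf lies on a four-dimensional Prym variety of fixed points, so it has sign $+1$. Hence $j^*A^t=\epsilon A$ in general.

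If $\epsilon=-1$, then $A|_\Gamma$ is skew-symmetric and generically invertible. So $\det A|_\Gamma$ is a square, and $F$ needs at least two generators at $p$. Therefore $C|_\Gamma=2\Theta$ for an effective theta characteristic $\Theta$, and $F$ is not locally free on $C$ at any point of $\Theta$.

The curve $\Gamma$ is general of genus five. It has exactly $496$ such divisors $\Theta$, and they are reduced; see \cite{FV}. It is cut out in $\bP^4$ by a net of quadrics, and $T$ by a general pencil in this net. On the hyperplane of $E$ the base scheme of the net is the curvilinear scheme $2\Theta$, so $E$ is smooth by Bertini's theorem. By Lemma \ref{lem:curves}, $C$ is integral. It has four nodes, and its normalisation $\nu\colon\widetilde C\to C$ is a connected \'etale double cover of $E$, given by some $\eta\in\Pic^0(E)[2]$.

Thus $F=\nu_*L$, and $F\cong\tau F$ means that $L\otimes j^*L\cong\nu^*\cO_C(-H)$. Equivalently, $\Nm L$ is $\cO_E(-1)$ or $\cO_E(-1)\otimes\eta$. The norm map has degree two, so each case has two solutions. The two cases induce opposite linearisations on $L\otimes j^*L$, hence opposite signs. The total is $1024+2\cdot496=2016$.
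\end{proof}

\subsection{Strictly semistable sheaves}\label{sec:semistable}
Let $W_1,\dots,W_k$ be planes with symplectic forms $[\ ,\ ]$. The torus $\mathbb T=\{t\in(\bC^*)^k:\prod t_i=1\}$ acts on pairs $(x_i,y_i)\in W_i\oplus W_i$ by $(t_ix_i,t_i^{-1}y_i)$. Consider the symplectic reduction
\[Z_k=\bigl\{(x_i,y_i)_{i}:\ [x_1,y_1]=\dots=[x_k,y_k]\bigr\}\git\,\mathbb T .\]
It is a hypertoric symplectic variety of dimension $2k+2$. Exchanging all the $x_i$ with the $y_i$ defines a symplectic involution $\theta$ of $Z_k$.

\begin{lemma}\label{lem:model}
Let $F=F_1\oplus\dots\oplus F_k\in M$, with $F_i$ stable and $k\geq2$. Then $k\leq4$, the point $F$ is fixed, and $(M,\tau)$ is formally isomorphic at $F$ to $(Z_k\times\bC^{8-2k},\theta\times\mathrm{id})$. There are $40$ points with $k=4$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:curves}, $F_i$ is supported on $f^*E_i$, where the $E_i$ partition a hyperplane section into connected curves. In particular the $F_i$ are pairwise non-isomorphic. If $E_i$ has degree $d_i$, then $\chi(F_i)=-d_i$ and $\dim\Ext^1(F_i,F_i)=2d_i-2$. For $k=4$ each $F_i$ is determined by its support, which gives the last claim.

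The stable sheaves with the Mukai vector of $F_i$ form an irreducible variety preserved by $\tau$. The class of $E_i$ is that of a line, a conic or a twisted cubic. So the general such sheaf is a line bundle $L$ on a smooth double cover $C'$ of $\bP^1$. Both $L\otimes j^*L$ and $\omega_{C'}(-H)$ are pulled back from $\bP^1$, and they have the same degree. Hence $\tau$ is the identity on this variety, and $F_i\cong\tau F_i$. By Lemma \ref{lem:trace} and the dimension of $\Ext^1(F_i,F_i)$, the sign of $F_i$ is $+1$ and $\theta$ is trivial on this space.

Taking the direct sum, we get an isomorphism $F\to\tau F$ of sign $+1$. It defines a symplectic involution $\theta$ of $\Ext^1(F,F)$, which exchanges $\Ext^1(F_i,F_l)$ and $\Ext^1(F_l,F_i)$. For $i\neq l$, the form $[x,y]=\tr(x\circ\theta y)$ on $\Ext^1(F_i,F_l)$ is therefore skew and nondegenerate. This space has dimension $2E_i\cdot E_l$.

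For $k\geq3$ the $E_i$ form a cycle by Lemma \ref{lem:curves}. We number them cyclically and put $W_i=\Ext^1(F_i,F_{i+1})$. For $k=2$ we choose an orthogonal decomposition $\Ext^1(F_1,F_2)=W_1\oplus\theta W_2$ into planes. In both cases
\[\Ext^1(F,F)=\bC^{8-2k}\oplus\bigoplus_i(W_i\oplus\theta W_i).\]
Write the components of a vector as $(x_i,\theta y_i)$. Then $\Aut(F)$ acts through $\mathbb T$, and the Yoneda square vanishes exactly when all $[x_i,y_i]$ are equal.

By formality \cite{BMM}, the base of the semiuniversal deformation of $F$ is the completion of this quadratic cone. Its quotient by $\Aut(F)$ is the completion of $M$; see \cite{AS}. The reductive group $\Aut(F)\rtimes\langle\theta\rangle$ acts on the deformation functor, hence on this base \cite{Rim}. We conclude by Lemma \ref{lem:linear}.
\end{proof}

\subsection{The local terminalisations}\label{sec:local}
Decompose $\bC[Z_k]=A^+\oplus A^-$ under $\theta$. Let $\widetilde Z_k$ be the normalised blow-up of $Z_k/\theta$ in the ideal $(A^-)^2$.

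\begin{proposition}\label{prop:local}
For $2\leq k\leq4$ the morphism $\widetilde Z_k\to Z_k/\theta$ is crepant. The varieties $\widetilde Z_2$ and $\widetilde Z_3$ are smooth. The variety $\widetilde Z_4$ has exactly one singular point, of type $\Omin(\mathfrak{so}_8)$.
\end{proposition}
\begin{proof}
Put $x=x_1\otimes\dots\otimes x_k$ and $y=y_1\otimes\dots\otimes y_k$. The ring $\bC[Z_k]$ is generated by the coordinates of
\[\mu_i=x_iy_i\in\Sym^2W_i,\qquad e=x+y,\qquad \delta=[x_1,y_1],\qquad p=x-y .\]
The first two are invariant and the last two are anti-invariant. The blow-up is thus the closure of the graph of $[\delta:p]$. Let $V$ be its affine chart on which $u=p/\delta$ is regular.

Regard $\mu_i$ as the endomorphism $w\mapsto[x_i,w]y_i+[y_i,w]x_i$ of $W_i$. Then $\delta^2=-\det\mu_i$ and $e=-\mu_i(u)$. Hence $\bC[V]$ is generated by the coordinates of the $\mu_i$ and of $u$. In each of the following cases we embed $V$ as a closed subvariety of an irreducible variety of the same dimension $2k+2$, which must then equal $V$.

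\textbf{Case $k=2$.} The tensor $u$ is a $2\times2$ matrix of determinant $-1$. The equation $\mu_1(u)=\mu_2(u)$ expresses $\mu_2$ polynomially in $\mu_1$ and $u$. So $V\cong SL_2\times\mathfrak{sl}_2$.

\textbf{Case $k=3$.} Contracting $u\otimes u$ in the two factors other than $W_i$ gives $\mu_i$ up to a nonzero constant. So $V\cong W_1\otimes W_2\otimes W_3=\bC^8$.

\textbf{Case $k=4$.} Give $W=(W_1\otimes W_2)\oplus(W_3\otimes W_4)$ the difference of the two natural quadratic forms. The vectors
\[a=x_1\otimes x_2+y_3\otimes y_4,\qquad b=y_1\otimes y_2+x_3\otimes x_4\]
span an isotropic subspace. Recall that $\bigwedge^2(W_1\otimes W_2)=\Sym^2W_1\oplus\Sym^2W_2$. In $\bigwedge^2W=\mathfrak{so}_8$ we then have
\[\delta^{-1}a\wedge b=(\mu_1,\mu_2,u,-\mu_3,-\mu_4).\]
So $V$ is the cone over the Grassmannian of isotropic planes, that is, $V\cong\Omin(\mathfrak{so}_8)$.

In each case $V$ is normal, hence open in $\widetilde Z_k$. Let $\sigma$ be the symplectic form. As $Z_k/\theta$ has canonical singularities, $\sigma^{k+1}$ pulls back to a regular section of the canonical sheaf of $\widetilde Z_k$. Give the $x_i$ and $y_i$ weight one. Then $\sigma$ and the $\mu_i$ have weight $2$, and $u$ has weight $k-2$. In each case the standard volume form of $V$ has weight $2k+2$. The quotient of $\sigma^{k+1}$ by this form is a regular function of weight zero, invariant under $\prod SL(W_i)$, and hence a nonzero constant. This proves crepancy on $V$.

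It remains to treat $D=\widetilde Z_k\setminus V$. Near any of its points, $D$ is defined by $z=\delta/p_\alpha$ for some coordinate $p_\alpha$ of $p$, and $A^-/p_\alpha$ consists of regular functions. Let $\xi$ be the Hamiltonian vector field of the corresponding coordinate $e_\alpha$ of $e$. It commutes with $\theta$, so it preserves $A^-$ and lifts to $\widetilde Z_k$. The Hamiltonian flow of $\delta$ scales $x$ and $y$ with opposite weights, so $\xi(\delta)=\pm p_\alpha$. Therefore
\[\xi(z)=\pm1-z\cdot\frac{\xi(p_\alpha)}{p_\alpha},\]
which is nonzero on $D$. The local flow of $\xi$ thus moves the given point into $V$ along a nonconstant path. It preserves the singular locus and $\sigma$. Since $V$ has at most one singular point, $\widetilde Z_k$ is smooth along $D$, and $\sigma^{k+1}$ does not vanish there.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sing}}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
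Let $\cO^-$ be the sheaf of anti-invariant functions on $M/\tau$. Let $\mathcal I$ be the ideal which is trivial at the isolated fixed points and equals $(\cO^-)^2$ elsewhere. Let $Y'$ be the normalised blow-up of $\mathcal I$.

At a stable sheaf of sign $+1$, this is the minimal resolution of a transversal $A_1$ singularity. At a strictly semistable sheaf it is described by Lemma \ref{lem:model} and Proposition \ref{prop:local}, since normalised blow-ups commute with completion. Together with Lemma \ref{lem:2016}, this shows that $Y'\to M/\tau$ is projective and crepant, and that $Y'$ has the stated singularities. The formal isomorphisms give analytic ones by Artin approximation.

These singularities are isolated and symplectic, hence terminal. They are $\bQ$-factorial, because one is a finite quotient and the other is the cone over a flag variety of Picard rank one. Hence $Y'=Y$.
\end{proof}

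\section{The fixed locus}\label{sec:fixed}

We now combine the three steps, and transfer the description of the quotient back to $\oX$.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thm:refl} it remains to treat an Eckardt involution $g$. Write $\sim$ for locally trivial deformation equivalence. Theorem \ref{thm:MM}, Proposition \ref{prop:def} and Theorem \ref{thm:common} give
\[Y(X,g)\sim Y(X_0,\iota_0)\sim Y(X_1,\iota_1)\sim Y(M',\tau)\sim Y .\]
This proves (1), and (2) follows from Theorem \ref{thm:sing}.

By Theorem \ref{thm:carini} we have $b_2(Y(X,g))=19$, while $b_2(\oX/g)=18$. Since $\oX/g$ is $\bQ$-factorial, the exceptional locus of $Y(X,g)\to\oX/g$ is a single prime divisor $E$. In particular $\oX/g$ is not terminal, so there is a fixed component $P$ of codimension two. The image of each such component is dominated by an exceptional divisor. Hence $P$ is unique, and
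\[(\oX\setminus P)/g\cong Y(X,g)\setminus E .\]

Let $z\in\oX\setminus P$. If $z$ is not fixed, then the germ $(\oX,z)$ is a germ of $Y(X,g)$ with a projective crepant resolution. By (2) it is smooth. If $z$ is fixed, then by purity of the branch locus its image is a singular point with nontrivial local fundamental group. The minimal orbit of $\mathfrak{so}_8$ is simply connected, so the image has type $\bC^{10}/\pm1$. Thus $z$ is a smooth isolated fixed point. This proves that $\Sing\oX\subset P$, and that the rest of the fixed locus consists of at most $2016$ points.

By Lemmas \ref{lem:sing} and \ref{lem:design}, there is a point at which $\oX$ is formally $\bC^4\times\Omin(\mathfrak{sl}_4)$. By Lemma \ref{lem:linear} we may assume that $g$ acts linearly, and it is trivial on the singular locus $\bC^4$. The second factor is the cone over the variety of incident points and planes in $\bP^3$. Since $g(\beta)=-\beta$ for the line class $\beta$, the involution acts by $-1$ on the local class group. It therefore exchanges points and planes, and is the polarity of a symmetric or skew form. Its fixed locus in the flag variety is then a quadric surface or the Veronese threefold, respectively. As $\dim P=8$, the second case holds, and $P$ is formally $\bC^4\times(\bC^4/\pm1)$ at this point.

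The variety $P$ is smooth and symplectic outside $\Sing\oX$, which has codimension four in $P$. Its symplectic form extends to a resolution, by pullback from $X$. So the normalisation of $P$ is a symplectic variety. The singularity just found is $\bQ$-factorial and terminal, hence survives in every $\bQ$-factorial terminalisation. But a projective $\bQ$-factorial terminal symplectic variety which is birational to an irreducible holomorphic symplectic manifold is smooth \cite[Proposition 6.5]{GLR}. This completes the proof of (3).
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\oX$ be a regular model for $G$, and let $1\neq g\in G$. The variety $\oX/g$ is isomorphic in codimension one to the quotient of a regular model for $g$, and both have trivial canonical class. So they have the same crepant exceptional divisors: one if $g$ is an Eckardt involution, and none otherwise. Accordingly $g$ fixes exactly one eightfold in $\oX$, or none.

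The generic stabiliser of such an eightfold is a subgroup of $SL_2$ whose nontrivial elements are involutions. It therefore has order two. Hence the singular locus of $\oX/G$ has exactly $e(G)$ components of codimension two, each of transversal type $A_1$. Terminalisations of symplectic varieties are semismall \cite{Tig}, so $Y(X,G)\to\oX/G$ has exactly $e(G)$ exceptional divisors. This proves the first two claims.

Let $P$ be a component of the fixed locus of $G$ with $\dim P>4$. By Lemma \ref{lem:sing} it is not contained in $\Sing\oX$, so it is generically symplectic, of dimension $m\in\{6,8\}$. Choose $x\in\Lambda_G\otimes\mathbb R$ with $q(h+x)=0$. Then $(h+x)^6=0$ by Verbitsky's theorem. If $P$ were disjoint from $\Sing\oX$, then $x|_P=0$, and we would get $0=\int_P(h+x)^m=\int_Ph^m>0$. So $P\cap\Sing\oX$ is nonempty, and it has codimension at least two in $P$.

Suppose that $P$ is smooth. Then it is symplectic everywhere, and the Hamiltonian flows of local $G$-invariant functions act locally transitively on it. These flows preserve $\Sing\oX$, which is a contradiction.
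\end{proof}

\end{document}
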